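\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Convexity, Star-Shapedness and Holes of\\
Relative $C$-Numerical Ranges: A Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

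\begin{document}
\maketitle

\begin{abstract}
The relative $C$-numerical range $W_K(C,A)$ collects the signals that a
quantum system can produce when its dynamics are confined to a compact
connected subgroup $K\subset U(N)$. Isolated examples show that the main
theorems on the classical $C$-numerical range can fail in this setting. We
determine, among all irreducible subgroups, exactly when they hold.

Westwick's convexity theorem and Brockett's theorem on the absence of spurious
local maxima hold for $SU(N)$ and, up to scalars, for just one other group,
$Sp(2)\subset SU(4)$. If $K$ is allowed to act on one factor of a larger
system, the same groups are the only ones whose ranges are always star-shaped.
In that setting the ranges are always simply connected precisely for $SU(N)$,
$Sp(N/2)$, $SO(3)$ and $SO(4)$. As applications, two qubits are the only
composite system whose local $C$-numerical ranges never have holes, and $N=4$
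is the least dimension in which a simply connected group produces a hole.
\end{abstract}

\section{Introduction}

Many tasks in quantum control amount to optimising a function
$\tr(C^\dagger UAU^\dagger)$ over the reachable propagators $U$
\cite{glaser}. For a fully controllable system these fill the special unitary
group, and the values form the $C$-numerical range $W(C,A)$. Otherwise they
lie in a proper subgroup. For a compact connected subgroup $K\subset U(N)$,
Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen \cite{dhks} therefore
introduced the \emph{relative $C$-numerical range}
\[
W_K(C,A):=\{\tr(C^\dagger UAU^\dagger)\mid U\in K\},
\qquad C,A\in\C^{N\times N}.
\]
They asked which properties of $W(C,A)$ survive, and showed by examples that
convexity, star-shapedness and simple connectedness may all be lost. They also
asked for the least dimension in which a simply connected group yields a range
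with a hole, and for conditions under which gradient methods on $K$ reach the
optimum.

We answer the first question for all irreducible groups and the second in
full. We answer the third for irreducible groups and Hermitian data. The
classical theory turns out to be almost rigid: apart from $SU(N)$, it persists
only for $Sp(2)\subset SU(4)$. In particular there is exactly one irreducible
dynamical group which is not fully controllable and whose landscapes are
nevertheless free of spurious local maxima. Simple connectedness persists for
the groups $SU(N)$ and $Sp(N/2)$, which are those of pure-state
controllability \cite{ada}, and for two small exceptions, a spin~$1$ and a pair
of locally controlled qubits. For star-shapedness and simple connectedness we
let $K$ act on a subsystem, that is, we consider all groups $K\otimes I_m$
together.

Earlier positive results for subgroups mostly concern matrices in the Lie
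algebra of $K$, in its complexification, or in the isotropy representation of
a symmetric space. See \cite{litam,luantam1} for convexity and
\cite{djtam,luantam2} for star-shapedness. Relative ranges involve the whole
reducible module $\C^{N\times N}$, to which these results do not apply. On the
negative side, further examples for tensor product groups appear in
\cite{puch,lppw}, and spurious local maxima for particular uncontrollable
systems were found in \cite{whr}.

Section~\ref{sec:2} recalls the classical facts, states the two main theorems
and proves them. Section~\ref{sec:3} treats local $C$-numerical ranges and the
least dimension of a hole. Two lemmas on weight systems are proved in the
appendix.

\section{The Relative $C$-Numerical Range}\label{sec:2}

We first recall the three theorems whose scope is to be determined.

\subsection*{The Classical Theorems and the Main Results}

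For Hermitian $A$ and $C$, a \emph{trap} is a local maximum of
$U\mapsto\tr(CUAU^\dagger)$ on $K$ which is not a global one.

\begin{theorem}[\cite{west,bro,cheung}]\label{thm:classical}
The set $W(C,A)$ is always star-shaped, and it is convex if $C$ is Hermitian.
The group $SU(N)$ has no traps.
\end{theorem}

The last assertion is the starting point of the theory of quantum control
landscapes \cite{rhr}.

Let $K\subset U(N)$, $N\ge2$, be compact, connected and irreducible. Its
centre consists of scalars, which act trivially by conjugation. Passing to the
commutator subgroup therefore changes no range, and \emph{we assume throughout
this section that $K$ is semisimple}. Groups are identified up to unitary
conjugation. Thus $Sp(n)\subset SU(2n)$ is the compact symplectic group, and
$SO(4)=SU(2)\otimes SU(2)$. We write $K\otimes I_m=\{U\otimes I_m\mid U\in K\}$
and call the second factor a \emph{spectator}.

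\begin{theorem}\label{thm:A}
The following statements are equivalent.
\begin{enumerate}
\item $W_K(C,A)$ is convex for every Hermitian $C$ and every $A$.
\item $K$ has no traps for any Hermitian $A$ and $C$.
\item $W_{K\otimes I_m}(C,A)$ is star-shaped for all $m$, $C$ and $A$.
\item $K=SU(N)$, or $N=4$ and $K=Sp(2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:B}
The set $W_{K\otimes I_m}(C,A)$ is simply connected for all $m$, $C$ and $A$
if and only if $K$ is one of $SU(N)$, $Sp(N/2)$, $SO(3)$, $SO(4)$.
\end{theorem}

Theorem~\ref{thm:B} is proved in Subsection~\ref{sub:holes}. The equivalence
of (c) and (d) is proved in Subsection~\ref{sub:star}, and that of (a), (b)
and (d) in Subsection~\ref{sub:convex}.

\subsection{Basic Properties}

Let $\mathfrak k$ be the Lie algebra of $K$, $\mathfrak g$ its
complexification, and $\mathfrak t$ the Lie algebra of a maximal torus. Weights
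and roots are real linear forms on $\mathfrak t$, so that
$\Theta v=\ri\mu(\Theta)v$ for $\Theta\in\mathfrak t$ and $v$ of weight $\mu$.
``Weight'' always means weight of $\C^N$. The highest and lowest weights are
$\lambda$ and $\lambda'$. Let $\bar K$ be the quotient of $K$ by the scalars
that it contains. Its fundamental group is finite, so a continuous function
$\bar K\to\C\setminus\{0\}$ has a continuous argument.

Let $\F$ be the complex span of the functions
$U\mapsto\ell(U)\overline{\ell'(U)}$ on $K$, where $\ell,\ell'$ are linear
forms on $\C^{N\times N}$. These functions descend to $\bar K$. The space $\F$
contains the constants and is invariant under complex conjugation and under
translations. For $X\in\mathfrak k$ put
$(Xf)(U)=\frac{d}{dt}f(U\e^{tX})|_{t=0}$.

\begin{lemma}\label{lem:F}
The sets $W_{K\otimes I_m}(C,A)$, $m\ge1$, are exactly the sets $f(K)$ with
$f\in\F$. All of them occur for $m=N$.
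\end{lemma}

\begin{proof}
The function defining such a range lies in $\F$. Conversely, let
$\psi=\sum_je_j\otimes e_j$ and $A=\psi\psi^\dagger$. The coordinates of
$(U\otimes I_N)\psi$ are the entries of $U$, so a suitable $C$ produces any
given $f\in\F$.
\end{proof}

Call $U,V\in K$ \emph{adjacent} if $U^{-1}V$ is a scalar multiple of
$\e^{\Omega}$ for some $\Omega\in\mathfrak k$ with at most two distinct
eigenvalues. The next lemma is a form of the ellipse-filling argument of Cheung
and Tsing \cite{cheung}.

\begin{lemma}\label{lem:ellipse}
Let $f\in\F$ and $U\in K$, and let $\Omega\in\mathfrak k$ have two distinct
eigenvalues. Then the convex hull of the curve $t\mapsto f(U\e^{t\Omega})$ lies
in $f(K)$. Hence for adjacent $U,V$ the segment $[f(U),f(V)]$ lies in $f(K)$,
and for $p\notin f(K)$ the values of a continuous argument of $f-p$ at $U$ and
$V$ differ by less than $\pi$.
\end{lemma}

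\begin{proof}
Let $\ri\omega$ be the difference of the eigenvalues. The curve has the form
$a+b\cos\omega t+c\sin\omega t$, so it is an ellipse, possibly degenerate. It
is the image of a closed curve in $\bar K$, so it has winding number zero about
every $p\notin f(K)$. Such a point therefore lies outside the convex hull of
the ellipse, and all assertions follow.
\end{proof}

\begin{proposition}\label{prop:star}
For $K=SU(N)$ and $K=Sp(2)$, the set $f(K)$ is star-shaped for every
$f\in\F$.
\end{proposition}

\begin{proof}
The case $K=SU(N)$ is essentially that of \cite{cheung}. The linear operators
$\Psi$ on $\F$ with $(\Psi f)(K)\subset f(K)$ for all $f$ form a closed
semigroup. If $\Omega$ has two eigenvalues, the differential operator
$\Omega^2$ satisfies $(\exp(s\Omega^2)f)(U)=a+\e^{-s\omega^2}b$ in the above
notation. So the semigroup contains $\exp(s\Omega^2)$ for $s\ge0$. By the Lie
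product formula it contains $\exp(s\Delta)$, where $\Delta$ is the average of
$\Omega^2$ over an adjoint orbit. Now $\Delta$ is a positive multiple of the
Laplacian. As $\mathfrak{sl}_N$ is irreducible, $\Delta$ acts by a negative
scalar on the functions in $\F$ of mean zero. Thus $f(K)$ is star-shaped about
the mean of $f$.

Let $K=Sp(2)$, so that $\bar K=SO(5)$. By Krasnosel'skii's theorem \cite{kras},
a compact planar set is star-shaped if any three of its points can be joined to
a common point by segments in the set. By Lemma~\ref{lem:ellipse} it suffices
to find an element adjacent to three given $O_1,O_2,O_3\in SO(5)$. A rotation
of a single plane by $\theta$ has a generator with eigenvalues
$\pm\ri\theta/2$ on $\C^4$. So it suffices to find $O$ such that each
$O^{-1}O_i$ rotates a single plane. This is a closed condition on the triple,
and we may assume that the three matrices do not all agree on a non-zero
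vector.

Since the dimension is odd, there are unit vectors $v_{ij}=v_{ji}$ with
$O_iv_{ij}=O_jv_{ij}$ for $i\ne j$. No two of the three vectors are
proportional. Any two of them share an index, so the assignment
$v_{ij}\mapsto O_iv_{ij}$ preserves inner products. It extends to some
$O\in SO(5)$. Then $O^{-1}O_i$ fixes two independent vectors. It thus belongs
to a copy of $SO(3)$ and rotates a single plane.
\end{proof}

\begin{proposition}\label{prop:simply}
For $K=Sp(n)$, $SO(4)$ and $SO(3)$, the set $f(K)$ is simply connected for
every $f\in\F$.
\end{proposition}

\begin{proof}
The set $f(K)$ is compact, connected and semialgebraic, so it suffices to show
that its complement is connected. We prove that for $p\notin f(K)$ any two
values of a continuous argument of $f-p$ differ by less than $2\pi$. Then some
ray from $p$ misses $f(K)$, as required.

An element of $Sp(n)$, written as a quaternionic matrix, is conjugate to
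$\diag(\e^{\ri\theta_k})=(\mathrm jI)\diag(\mathrm j^{-1}\e^{\ri\theta_k})$.
Both factors $J$ satisfy $J^2=-I$. So they lie in $\mathfrak{sp}(n)$, have
eigenvalues $\pm\ri$, and equal $\e^{\pi J/2}$. Hence any two elements are
adjacent to a third, and Lemma~\ref{lem:ellipse} applies. The same holds for
$SO(4)$, because $U_1\otimes U_2=(U_1\otimes I)(I\otimes U_2)$.

Any two elements of $SO(3)$ lie on a closed curve $U\e^{t\Omega}$, where
$\Omega$ has eigenvalues $0,\pm\ri$. On this curve $f-p$ is a trigonometric
polynomial of degree at most two with winding number zero. It factors as
\[
c\prod_{j=1}^2(1-a_j\e^{-\ri t})(1-b_j\e^{\ri t}),\qquad |a_j|,|b_j|<1.
\]
For each $j$ the corresponding term traces an ellipse with winding number zero,
so its argument varies by less than $\pi$.
\end{proof}

\subsection{Holes}\label{sub:holes}

Propositions~\ref{prop:star} and \ref{prop:simply} prove one half of
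Theorem~\ref{thm:B}. For the other half we make two tips of a range touch.

\begin{lemma}\label{lem:tips}
Let $g,h$ be continuous real functions on a compact connected manifold. Suppose
that $g\ge0$ has exactly two zeros $p_0,p_1$ and that $h(p_0)=h(p_1)=0$. If $h$
has a strict local maximum at $p_0$ and a strict local minimum at $p_1$, then
the image of $f=g+\ri h$ is not simply connected.
\end{lemma}

\begin{proof}
For small $\delta>0$ we have $h\ne0$ wherever $0<g\le\delta$, so $f$ omits
$(0,\delta]$. Join $p_0$ to $p_1$ by an injective path. Its image is a closed
curve which meets the ray $(-\infty,\delta]$ only at its base point $0$. Along
the curve the principal argument of $f-\delta$ runs from $-\pi$ to $\pi$. So
the curve winds once around the omitted point $\delta$.
\end{proof}

If no such $h$ exists, convex duality gives an identity between the weights.

\begin{lemma}\label{lem:dual}
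Suppose that $K$ is neither $SU(N)$ nor $Sp(N/2)$, and that $f(K)$ is simply
connected for all $f\in\F$. Let $\Theta\in\mathfrak t$ be such that the numbers
$u_\mu=\e^{\ri\mu(\Theta)}$ are distinct for distinct weights. Then there are
$c\in\R$, real linear forms $H_0,H_1$ and positive semidefinite quadratic forms
$Q_0,Q_1$ on $\mathfrak t^*$ with $Q_0+Q_1\ne0$ such that
$\Phi_j:=c+\ri H_j-Q_j$ satisfy
\begin{equation}\label{eq:rel}
u_\mu\,\Phi_1(\mu-\nu)=u_\nu\,\Phi_0(\mu-\nu)
\quad\text{for all weights }\mu,\nu.
\end{equation}
\end{lemma}

\begin{proof}
As $K\ne SU(2)$, the matrix $D=\e^\Theta$ has at least three distinct
eigenvalues. Hence $aI+bD$ can be unitary only if $ab=0$. The squared Frobenius
distance $g(U)$ from $U$ to $\C I+\C D$ thus has exactly the two zeros $I,D$ on
$\bar K$, and $g\in\F$.

Consider the real functions $h\in\F$ with $h(I)=h(D)$ which are stationary at
$I$ and $D$. The pairs
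$(\operatorname{Hess}h(D),-\operatorname{Hess}h(I))$ form a linear space. By
Lemma~\ref{lem:tips} it misses the open cone of pairs of positive definite
forms. It is therefore annihilated by a non-zero pair of positive semidefinite
tensors. Introducing multipliers for the linear constraints on $h$, we obtain
$c\in\R$ and $Z_j,X_{ja}\in\mathfrak k$, with the $X_{ja}$ not all zero, such
that
\begin{equation}\label{eq:ops}
\Bigl(c+Z_1+\sum_aX_{1a}^2\Bigr)f(D)=\Bigl(c+Z_0+\sum_aX_{0a}^2\Bigr)f(I)
\quad\text{for all }f\in\F.
\end{equation}

We show that all $X_{ja}$ lie in $\mathfrak t$. Take $f=|\ell|^2$ with
$\ell(I)=\ell(D)=0$. Then \eqref{eq:ops} reads
$\sum_a|\ell(DX_{1a})|^2=\sum_a|\ell(X_{0a})|^2$, whence
\[
DX_{1a}\in\mathfrak g+\C I+\C D,\qquad X_{0a}\in D\mathfrak g+\C I+\C D.
\]
Decompose both relations under conjugation by the maximal torus. If some
$X_{ja}$ had a non-zero component $E$ in a root space, then $DE\in\C E$. The
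range of $E$ would then lie in a single weight space, contrary to
Lemma~\ref{lem:roots}.

Finally take $f(U)=(v_\mu^\dagger Uv_\mu)\overline{(v_\nu^\dagger Uv_\nu)}$
with unit weight vectors $v_\mu,v_\nu$. On the torus this is the character of
$\mu-\nu$, and there its first derivatives in root directions vanish. So
\eqref{eq:ops} becomes \eqref{eq:rel}, with
$Q_j(\delta)=\sum_a\delta(X_{ja})^2$ and with $H_j$ given by the
$\mathfrak t$-component of $Z_j$.
\end{proof}

A \emph{parallelogram} with \emph{centre} $m$ is a quadruple of weights
$m\pm\xi\pm\eta$ with $\xi,\eta\ne0$. The vectors $\xi,\eta$ may be dependent
or even equal.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $K$ be none of the listed groups. By Lemmas~\ref{lem:F} and \ref{lem:dual}
it suffices to find an admissible $\Theta$ for which \eqref{eq:rel} forces
$Q_0=Q_1=0$. By Lemma~\ref{lem:para} there are two cases.

\medskip\noindent
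\emph{Case 1: some parallelogram has a non-zero centre.} By Weyl symmetry there
are then at least two different centres. Choose $\Theta$ small and outside
finitely many hyperplanes. We can thus arrange that the value at $\Theta$ lies
in $(-\pi,\pi)\setminus\{0\}$ for each $\xi$ and $\eta$, each difference of
distinct centres, and each difference of distinct weights. For a parallelogram
and a function $\phi$ on the weights put
\[
\square\phi=\phi(m+\xi+\eta)-\phi(m+\xi-\eta)-\phi(m-\xi+\eta)+\phi(m-\xi-\eta).
\]
This operation annihilates affine functions, and
\[
\square u=-4\e^{\ri m(\Theta)}\sin\xi(\Theta)\sin\eta(\Theta)\ne0 .
\]
Differentiation in $\Theta$ gives $\square(\mu u_\mu)=(m+\ri m^*)\square u$
with a real $m^*\in\mathfrak t^*$. Let $B_j$ be the bilinear form of $Q_j$.
Applying $\square$ to \eqref{eq:rel} in the variable $\mu$, we get for all
weights $\nu$
\begin{equation}\label{eq:box}
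Q_1(\nu)-2B_1(m,\nu)+\ri\bigl(H_1(\nu)-2B_1(m^*,\nu)\bigr)
=\text{const}+\frac{\square Q_0}{\square u}\,u_\nu .
\end{equation}
Now apply in $\nu$ the operation $\square'$ of a parallelogram with a different
centre. This gives $\square'Q_1=\square Q_0\cdot\square'u/\square u$. The
quotient $\square'u/\square u$ is not real, so $\square Q_0=0$. Hence, for
every parallelogram, the left side of \eqref{eq:box} is constant on the
weights.

Every root is a difference of weights, so the weights affinely span
$\mathfrak t^*$. It follows that $H_1=2B_1(m^*,\cdot)$, and that the difference
of any two centres lies in the kernel of $B_1$. Let $\beta$ be a root which is
not orthogonal to some centre $m$. Comparing $m$ with its reflection in
$\beta^\perp$, we see that $\beta$ lies in this kernel, and so do all its Weyl
conjugates. Moreover $H_1(\beta)=0$. The same argument with $-\Theta$ gives the
same conclusions for $B_0$ and $H_0$. Thus $Q_0$ and $Q_1$ vanish on all roots
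of the simple factor to which $\beta$ belongs.

Taking $\mu-\nu=\beta$ in \eqref{eq:rel} gives $c=0$. Let $\alpha$ be a root of
another simple factor. Both $\alpha$ and $\alpha+\beta$ are differences of
weights, and $\Phi_j(\alpha+\beta)=\Phi_j(\alpha)$. Since
$\e^{\ri\beta(\Theta)}\ne1$, equation \eqref{eq:rel} gives
$\Phi_0(\alpha)=\Phi_1(\alpha)=0$. So the semidefinite forms $Q_0,Q_1$ vanish
on all roots, and they are zero.

\medskip\noindent
\emph{Case 2: $K=SO(N)$ with $N\ge5$.} The weights are $\pm\varepsilon_j$,
together with $0$ if $N$ is odd. Choose distinct angles
$\theta_j=\varepsilon_j(\Theta)\in(0,\pi)$ such that $x_j=\cos\theta_j$
satisfy $x_1=\frac12$, $x_2=0$ and, if $N\ge6$, $x_3=-\frac12$. Put
$Q=Q_0+Q_1$, $H=H_1-H_0$ and $\kappa=2c$. For $\delta=\mu-\nu\ne0$, divide
\eqref{eq:rel} by $\e^{\ri(\mu+\nu)(\Theta)/2}$ and take imaginary parts:
\begin{equation}\label{eq:cot}
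Q(\delta)=\kappa+H(\delta)\cot\tfrac12\delta(\Theta).
\end{equation}
Write $H(\varepsilon_j)=y_j\sin\theta_j$. For $\delta=2\varepsilon_j$ we obtain
\begin{equation}\label{eq:q}
4Q(\varepsilon_j)=\kappa+2x_jy_j .
\end{equation}
Adding \eqref{eq:cot} for $\delta=\varepsilon_i\pm\varepsilon_j$ gives
\[
2Q(\varepsilon_i)+2Q(\varepsilon_j)
=2\kappa+2\,\frac{y_i(1-x_i^2)-y_j(1-x_j^2)}{x_j-x_i}.
\]
By \eqref{eq:q} this becomes
\begin{equation}\label{eq:pair}
y_i(2-x_i^2-x_ix_j)-y_j(2-x_j^2-x_ix_j)=\kappa(x_i-x_j).
\end{equation}

Let $N\ge6$. The pair $(1,3)$ gives $2(y_1-y_3)=\kappa$, while the pairs
$(1,2)$ and $(3,2)$ give $\frac74(y_1-y_3)=\kappa$. So $\kappa=0$ and
$y_1=y_3$. By \eqref{eq:q}, $4Q(\varepsilon_1)=y_1=-4Q(\varepsilon_3)$, and
$Q\ge0$ forces $y_1=0$. The pairs $(i,2)$ now show that all $y_i$ vanish.
Hence $Q=0$.

Let $N=5$. Comparing \eqref{eq:cot} for $\delta=\varepsilon_j$ with
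\eqref{eq:q} gives $y_1=-\frac35\kappa$ and $y_2=-\frac34\kappa$. Then
\eqref{eq:pair} reads $\frac9{20}\kappa=\frac12\kappa$. So
$\kappa=y_1=y_2=0$, and again $Q=0$.
\end{proof}

\subsection{Star-Shapedness}\label{sub:star}

Star-shaped sets are simply connected. By Theorem~\ref{thm:B} and
Proposition~\ref{prop:star}, the equivalence of (c) and (d) in
Theorem~\ref{thm:A} follows once we have counterexamples for $SO(3)$, $SO(4)$
and $Sp(n)$, $n\ge3$. In the last two we use that a star centre must lie on the
tangent line of every cusp.

\begin{example}
On $SO(3)$ the function $x=U_{33}=U_{11}U_{22}-U_{12}U_{21}$ and its square
belong to $\F$. The range of $x+\ri x^2$ is an arc of a parabola, which is not
star-shaped.
\end{example}

\begin{example}
Let $K=SU(2)\otimes SU(2)$. To an element of $SU(2)$ with quaternion
coordinates $t_0,\dots,t_3$ assign the probability vector
$(t_0^2+t_1^2,t_2^2,t_3^2)$. Let $p,q$ be the vectors of $U_1,U_2$. They are
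arbitrary, and each $p_aq_b$ lies in $\F$. Identify $\C$ affinely with the
plane $y_1+y_2+y_3=1$ in $\R^3$, and read indices modulo~$3$. Put
\[
f=\sum_{a,b}p_aq_bM_{ab},\qquad M_{aa}=2e_{a+1}-e_{a+2},\qquad
M_{ab}=e_c\ \text{ if }\{a,b,c\}=\{1,2,3\}.
\]
The coordinate $y_a$ vanishes at all $M_{ab}$ and $M_{ba}$. The coordinate
$y_{a+1}$ equals $2$ at $M_{aa}$ and is at most $1$ at the other points
$M_{bc}$. So on $f(K)$
\[
|y_a|\le2(1-p_a)(1-q_a)\le2(1-p_aq_a)^2\le2(2-y_{a+1})^2 .
\]
Every segment in $f(K)$ which ends at $M_{aa}\in f(K)$ thus lies on the line
$y_a=0$. These three lines have no common point, so $f(K)$ is not star-shaped.
\end{example}

\begin{example}
Let $K=Sp(n)$, $n\ge3$, viewed as a group of quaternionic matrices. Then $\F$
contains all real quadratic forms in the entries. Let $\Pi$ be the permutation
matrix of an $n$-cycle, and let $\mathcal D$ be the space of diagonal
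quaternionic matrices. Let $\Lambda$ be real, diagonal and traceless with
distinct entries in $[-1,1]$. With $S=\frac12(U+U^\dagger)$ define
\begin{gather*}
g=\dist(U,\mathcal D+\R\Pi)^2,\qquad g_0=\dist(U,\R I)^2,\\
h_0=\dist(S,\mathcal D)^2,\qquad h_1=\dist(S,\R I+\R\Lambda)^2,\qquad
h_2=(\tr\Lambda S)^2,\\
f_\epsilon=g+\epsilon g_0+\ri(h_0+\epsilon h_1-\epsilon^2h_2).
\end{gather*}
We claim that $f_\epsilon(K)$ is not star-shaped for small $\epsilon>0$.
Suppose that it has a star centre $z_\epsilon$ along a sequence
$\epsilon\to0$. We pass to subsequences without comment.

We have $I\mp S=\frac12(U\mp I)^\dagger(U\mp I)$ and
$g_0\ge\frac12\min_\pm\|U\mp I\|^2$. Each $h_j$ is a quadratic form in $S$ with
$I$ in its kernel, so $h_j=O(g_0^2)$. Hence
$|\Im f_\epsilon|\le c_\epsilon(\Re f_\epsilon)^2$ on $K$. As
$f_\epsilon(I)=0$, the centre $z_\epsilon$ is real.

Choose a diagonal $D\in K$ with Hermitian part $\Lambda$. Then
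$f_\epsilon(D)=\epsilon g_0(D)-\ri\epsilon^2b$ with $b>0$. The midpoint of this
value and $z_\epsilon$ is some $f_\epsilon(U_\epsilon)$, and at $U_\epsilon$ we
have $h_0+\epsilon h_1=\epsilon^2(h_2-b/2)$. So a limit $U$ of the $U_\epsilon$
satisfies $h_1=0$ and $h_2\ge b/2$. Its Hermitian part is $aI+a'\Lambda$ with
$a'\ne0$. Since $U$ commutes with this matrix, $U$ is diagonal. Thus $g(U)=0$,
and $z_\epsilon\to0$.

The midpoints of $z_\epsilon$ and $f_\epsilon(\Pi)$ now yield in the limit a
$V\in K$ with $g(V)=0$ and $h_0(V)=\frac12h_0(\Pi)>0$. So $V=D'+t\Pi$ with
$D'\in\mathcal D$ and $t\ne0$. The off-diagonal part of $V^\dagger V=I$ reads
$D'^\dagger\Pi+\Pi^\dagger D'=0$. For $n\ge3$ the two terms have disjoint
supports, so $D'=0$ and $V=\pm\Pi$. This contradicts the value of $h_0(V)$.
\end{example}

\subsection{Convexity and Traps}\label{sub:convex}

No spectator occurs in this subsection. We use the following result of Luan
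and Tam \cite[Proposition~2.3]{luantam1}. Let $M$ be a compact connected smooth
manifold with $H^1(M;\mathbb Z)=0$, and let $F:M\to\R^2$ be continuous. If the
preimage of every open half-plane is connected or empty, then $F(M)$ is convex.

\begin{lemma}\label{lem:ab}
Statements (a) and (b) of Theorem~\ref{thm:A} are equivalent. If they fail,
then traps occur for a non-empty open set of Hermitian pairs $(A,C)$.
\end{lemma}

\begin{proof}
Suppose that there is a trap. After conjugating $A$, the function $\tr(CX)$ has
a non-global local maximum at $X=A$ on the orbit
$\mathcal O=\{UAU^\dagger\mid U\in K\}$. The function $\tr(AX)$ has its only
global maximum on $\mathcal O$ at $A$. The set $W_K(A,A+\ri C)$ is the image of
$\mathcal O$ under $X\mapsto\tr(AX)+\ri\tr(CX)$. If it were convex, the segment
from the image of $A$ to a point with larger imaginary part would give points
$X\to A$ with $\tr(CX)>\tr(CA)$. So it is not convex. Replacing $C$ by
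$C+\epsilon A$ makes the trap strict on $\mathcal O$. Then, for small $r$, the
maximum over $\{U\mid\|UAU^\dagger-A\|\le r\}$ exceeds all values on the
boundary of this set and is smaller than the maximum over $K$. Both
inequalities persist under small changes of the data.

Conversely, suppose that there are no traps. If
$\{X\in\mathcal O\mid\tr(CX)>c\}$ had two components, each would contain a
local and hence global maximum. Let $X_1$ be one of them. For
$C+\epsilon X_1$, the other component would contain a trap. So all these sets
are connected or empty. Orbits of a semisimple group have finite fundamental
group, and the quoted result gives (a).
\end{proof}

\begin{proposition}\label{prop:traps}
Every $K$ other than $SU(N)$ and $Sp(2)$ has traps.
\end{proposition}

\begin{proof}
First let $K$ not be symplectic. Let $v,v'$ be unit vectors of weights
$\lambda,\lambda'$, and put $A=vv^\dagger$ and
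$C=vv^\dagger+2v'v'^\dagger$. By Lemma~\ref{lem:roots}, $\lambda-\lambda'$ is
not a root, so $v'$ is orthogonal to $v$ and to $\mathfrak kv$. At a point
$xx^\dagger$ of the orbit at distance $d$ from $A$ we therefore have
$|v'^\dagger x|^2=O(d^4)$, while $|v^\dagger x|^2=1-d^2/2$. So $A$ is a local
maximum with value $1$. The Weyl conjugate $v'v'^\dagger$ has value~$2$.

Now let $K=Sp(n)\subset SU(2n)$ with $n\ge3$. For $z\in\C^n$ put
$D_z=\diag(\Re z+\Im z,\ \Re z-\Im z)$. Then
$\tr(D_wD_z)=2\Re\sum_j\bar w_jz_j$, and the Weyl group acts by permuting and
conjugating the $z_j$. Choose distinct $z_j$ in the upper half-plane with
$z_1,z_2,z_3$ not collinear. Put $A=D_z$ and $C=D_w$, where
$w_j=(\epsilon+\ri)z_j+\ri R$.

A transposition changes $\tr(CA)$ by $-2\epsilon|z_j-z_k|^2$. The other
reflections decrease it if $R$ is large. The change under a cyclic permutation
of $z_1,z_2,z_3$ does not depend on $R$. For $\epsilon=0$ it is a non-zero
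multiple of their oriented area. So it is positive for one of the two cycles if
$\epsilon>0$ is small.

The identity is stationary because $A$ and $C$ commute. The function is
invariant under the maximal torus on both sides, so its Hessian on
$\mathfrak k/\mathfrak t$ is scalar on each root plane, and different root
planes are orthogonal for it. For a suitably normalised $X$ in the plane of a
root $\alpha$, the diagonal of $\e^{tX}A\e^{-tX}$ is
$A\cos^2t+(s_\alpha A)\sin^2t$, where $s_\alpha$ is the reflection. Since all
reflections decrease the value, the Hessian is negative definite on
$\mathfrak k/\mathfrak t$. So the identity is a trap.
\end{proof}

It remains to treat $Sp(2)$. The covering $SU(4)\to SO(6)$ identifies the
traceless Hermitian matrices with $\mathfrak{so}(6)$ and maps $Sp(2)$ onto the
stabiliser $G\cong SO(5)$ of a unit vector $e$. Write $\R^6=\R^3\oplus\R^3$,
$e=(e_3,0)$ and $E=e_3^\perp\subset\R^3$. We use the inner product
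$\langle X,Y\rangle=\tr X^\top Y$, and $r_u=I-2uu^\top$ for unit vectors $u$.
For a real $3\times3$ matrix $X$ put
\[
\hat X=\begin{bmatrix}0&X\\-X^\top&0\end{bmatrix}.
\]
Let $\mathcal T$ be the six-dimensional space of real $3\times3$ matrices with
range in $E$, so that $\hat T$ lies in the Lie algebra of $G$ for
$T\in\mathcal T$. Let $\mathcal S\subset\mathcal T$ be the three-dimensional
subspace of symmetric matrices. Define
\[
L_X:\mathcal T\to\mathfrak{so}(3)\oplus\mathfrak{so}(3),\qquad
L_XT=[\hat T,\hat X]=(XT^\top-TX^\top,\ X^\top T-T^\top X).
\]

\begin{lemma}\label{lem:regular}
The following statements are equivalent.
\begin{enumerate}
\item $L_X$ is not invertible.
\item The map $\mathcal S\to\mathfrak{so}(3)$, $\tau\mapsto[\tau,XX^\top]$, is
not invertible.
\item $XX^\top$ has an eigenvector in $E$.
\end{enumerate}
If they hold, then $r_uXr_v=X$ for some unit vectors $u\in E$ and $v\in\R^3$.
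\end{lemma}

\begin{proof}
If $L_XT=0$, then $XX^\top TT^\top=(XT^\top)^2$ is symmetric, so
$\tau=TT^\top$ commutes with $XX^\top$. Thus (a) implies (b). The range of a
non-zero commuting $\tau$ is invariant under $XX^\top$, which gives (c). Given
(c), there are unit singular vectors $u\in E$ and $v$ with $Xv=\gamma u$ and
$X^\top u=\gamma v$. Then $L_X(uv^\top)=0$ and $r_uXr_v=X$.
\end{proof}

We call $X$ \emph{regular} if these statements fail.

\begin{proposition}\label{prop:sp2}
The group $Sp(2)$ has no traps.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to $3\times3$ matrices.} Suppose that
$g\mapsto\langle Y,gXg^{-1}\rangle$ has a trap on $G$ for some
$X,Y\in\mathfrak{so}(6)$. By Lemma~\ref{lem:ab} we may assume that $e$ is a
cyclic vector for both $X$ and $Y$, and that the trap is at $g=I$. The spans of
$e,X^2e,X^4e$ and of $Xe,X^3e,X^5e$ are orthogonal, and $X$ exchanges them.
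After conjugating both matrices by an element of $G$, we thus have $X=\hat A$.
Cyclicity of $e$ makes $A$ regular.

By stationarity, $Y$ is orthogonal to the range of $L_A$, that is, to all block
diagonal matrices. So $Y=\hat C$, and $C$ is regular as well. If $g$ is a
global maximiser, the same argument with the roles exchanged shows that
$g\hat Ag^{-1}$ has zero diagonal blocks. Hence $g$ preserves the span of
$e,X^2e,X^4e$, so it is block diagonal. We shall therefore reach a
contradiction by proving
\begin{equation}\label{eq:goal}
\tr(C^\top RAO)\le\tr(C^\top A)\quad\text{for }R,O\in O(3),\ Re_3=e_3,\
\det R=\det O .
\end{equation}
The first and second order conditions at $g=I$ give
\begin{equation}\label{eq:stat}
C^\top A=A^\top C,\qquad (AC^\top)_{12}=(AC^\top)_{21},\qquad
L_A^*L_C\text{ is symmetric and }\ge0 .
\end{equation}
From now on we use only \eqref{eq:stat} and the regularity of $A$.

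\medskip\noindent
\emph{Step 2: reduction to reflections.} Inequality \eqref{eq:goal} is linear
in $C$ and holds for $C=A$. So we may replace $C$ by $C-tA$, where $t\ge0$ is
the largest number for which \eqref{eq:stat} still holds. Then $L_C$ is not
invertible, and $C=r_uCr_v$ by Lemma~\ref{lem:regular}. This symmetry exchanges
the two signs of $\det R$. It thus suffices to prove \eqref{eq:goal} for
$\det R=-1$, that is, for $R=r_u$ with an arbitrary unit vector $u\in E$.

Put $C_t=(1-t)A+tC$. For $0\le t<1$ the pair $(A,C_t)$ satisfies
\eqref{eq:stat} with $L_A^*L_{C_t}$ positive definite. In particular $C_t$ is
regular.

\medskip\noindent
\emph{Step 3: an auxiliary form.} Fix $t\in[0,1)$. Let $n_1,n_2,n_3$ be the
eigenvalues of the symmetric matrix $C_t^\top A$, and let $s_1,s_2,s_3$ be
their elementary symmetric functions. For unit vectors $u\in E$ and $v\in\R^3$,
positivity of $L_A^*L_{C_t}$ at $T=uv^\top$ says that
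\[
v^\top C_t^\top Av+u^\top AC_t^\top u>2(u^\top Av)(u^\top C_tv).
\]
Take orthonormal eigenvectors $v_1,v_2,v_3$, and choose $u$ with
$u^\top Av_1=0$. Summing over $v=v_2,v_3$ gives $n_2+n_3>0$. In the same way
$n_i+n_j>0$ for all $i\ne j$.

Put $\rho=AA^\top$, $\sigma=C_tC_t^\top$ and $P=AC_t^\top$. Then $P$ has the
eigenvalues $n_i$, and $\rho\sigma=P^2$. Define a bilinear form on
$\mathcal S$ by
\[
\beta(\tau,\tau')=s_2\langle[\tau,\rho],[\tau',\sigma]\rangle
+\langle[\tau,\adj\rho],[\tau',\adj\sigma]\rangle ,
\]
where $\adj$ denotes the adjugate. We claim that $\beta$ is symmetric and
positive definite. Expanding the commutators gives
\[
\beta(\tau,\tau')-\beta(\tau',\tau)
=2\tr\bigl([\tau,\tau']\,((\adj P)^2-s_2P^2)\bigr).
\]
By the Cayley--Hamilton theorem,
$(\adj P)^2-s_2P^2=(s_3-s_1s_2)P+(s_2^2-s_1s_3)I$. The matrix $[\tau,\tau']$ is
skew and supported in the upper left $2\times2$ block, and $P_{12}=P_{21}$. So
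$\beta$ is symmetric.

Identify $\mathfrak{so}(3)$ with $\R^3$ by the cross product, and let
$\omega_\rho(\tau)$ be the vector of $[\tau,\rho]$. In an eigenbasis of $\rho$
one sees that the vector of $[\tau,\adj\rho]$ is $-\rho\,\omega_\rho(\tau)$.
Hence
\[
\beta(\tau,\tau')=2\,\omega_\rho(\tau)^\top(s_2I+P^2)\,\omega_\sigma(\tau').
\]
The maps $\omega_\rho$ and $\omega_\sigma$ are invertible by
Lemma~\ref{lem:regular}. The middle matrix has the eigenvalues
$s_2+n_i^2=(n_i+n_j)(n_i+n_k)>0$. So $\beta$ is non-degenerate for every
$t\in[0,1)$. For $t=0$ it is semidefinite by its definition. The claim follows
by continuity.

\medskip\noindent
\emph{Step 4: conclusion.} Fix a unit vector $u\in E$ and let
$M=C_t^\top r_uA$. Put
\[
d_1=\|C_t^\top A\|^2-\|M\|^2,\qquad
d_2=\|\adj(C_t^\top A)\|^2-\|\adj M\|^2 .
\]
Then $2d_1=\langle[r_u,\rho],[r_u,\sigma]\rangle$, and $2d_2$ is the same
expression in $\adj\rho$ and $\adj\sigma$. For $t<1$ we obtain
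\begin{equation}\label{eq:pos}
s_2d_1+d_2=2\beta(uu^\top,uu^\top)>0 .
\end{equation}
The maximum of $\tr(MO)$ over $O\in O(3)$ with $\det O=-1$ equals
$m_1+m_2+m_3$. Here the $m_i$ are the singular values of $M$, with the smallest
one signed so that $m_1m_2m_3=\det(-M)=s_3$. Any three real numbers satisfy
\[
\Bigl(\bigl(\textstyle\sum m_i\bigr)^2-\sum m_i^2\Bigr)^2
=4\sum_{i<j}m_i^2m_j^2+8m_1m_2m_3\sum m_i .
\]
Suppose that $\sum m_i=s_1$ for some $t<1$. Subtracting the same identity for
the $n_i$ gives $(2s_2+d_1)^2-4s_2^2=-4d_2$, that is,
$d_1^2+4(s_2d_1+d_2)=0$. This contradicts \eqref{eq:pos}. The continuous
function $s_1-\sum m_i$ of $t$ thus has no zero in $[0,1)$. It is non-negative
at $t=0$, and therefore also at $t=1$. This proves \eqref{eq:goal}.
\end{proof}

Theorem~\ref{thm:classical}, Lemma~\ref{lem:ab} and
Propositions~\ref{prop:traps} and \ref{prop:sp2} show that (a), (b) and (d) are
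equivalent. This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
For fixed Hermitian $A$ and almost every Hermitian $C$, the function $\tr(CX)$
is a Morse function on the orbit of $A$. For $SU(N)$ and $Sp(2)$ its gradient
flow then reaches the global maximum from almost every initial point. For every
other irreducible group it fails to do so on an open set of data and initial
points. The first trap in Proposition~\ref{prop:traps} is related to Kuiper's
condition on second osculating spaces, which Gorodski and Thorbergsson
\cite{gt} used to classify taut irreducible representations.
\end{remark}

\section{The Local $C$-Numerical Range}\label{sec:3}

For most groups, holes occur without a spectator and for a pure state $A$. The
condition below is the one by which Terracini's lemma detects a non-degenerate
secant variety of the highest weight orbit, cf.~\cite{zak}.

\begin{proposition}\label{prop:pure}
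Let $K$ be as in Section~\ref{sec:2}, and let $v$ be a unit highest weight
vector. If $\lambda-\lambda'$ is neither a root nor a sum of two roots, then
$W_K(C,vv^\dagger)$ is not simply connected for some $C$.
\end{proposition}

\begin{proof}
Let $v'$ be a unit lowest weight vector, and let $M$ be the $K$-orbit of $[v]$
in projective space. By assumption the spaces $\mathfrak gv\ni v$ and
$\mathfrak gv'\ni v'$ have no weight in common, so they are orthogonal. Let $P$
and $P'$ be the orthogonal projections onto $\mathfrak gv\cap v^\perp$ and
$\mathfrak gv'\cap v'^\perp$, the tangent spaces of $M$ at $[v]$ and $[v']$.
For unit vectors $x$ put
\[
g=1-|v^\dagger x|^2-|v'^\dagger x|^2,\qquad h=\|P'x\|^2-\|Px\|^2 .
\]
On $M$, at distance $d$ from $[v]$, the term $\|Px\|^2$ has exact order $d^2$
and $\|P'x\|^2=O(d^4)$. So $h$ has a strict local maximum at $[v]$, and
likewise a strict local minimum at $[v']$. Both values are zero.

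The zeros of $g$ lie on the projective line through $[v]$ and $[v']$. The
highest weight orbit $M$ is closed and invariant under the complexified torus.
A third zero would therefore put the whole line into $M$ and force
$v'\in\mathfrak gv$. So Lemma~\ref{lem:tips} applies, and $g+\ri h$ has the
form $x^\dagger C^\dagger x$.
\end{proof}

We can now decide which composite systems have local ranges with holes.

\begin{corollary}
Let $K=SU(d_1)\otimes\dots\otimes SU(d_n)$ with $n\ge2$ and all $d_j\ge2$. Then
all sets $W_K(C,A)$ are simply connected if and only if $n=2$ and $d_1=d_2=2$.
\end{corollary}

\begin{proof}
Two qubits are covered by Proposition~\ref{prop:simply}. For $n\ge3$,
Proposition~\ref{prop:pure} applies, because $\lambda-\lambda'$ has a non-zero
component in every factor.

Let $n=2$ and $d_2\ge3$. For tensor products $A$ and $C$, the range is the
product $W_1W_2$ of two classical ranges \cite{dhks}. Choose $W_2$ non-convex
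\cite{west}. Adding scalars to its two matrices translates it arbitrarily. So
we may assume that $0$ lies in the interior of the convex hull of $W_2$ but not
in $W_2$. Then $W_2$ contains a path, from $w$ to $w'$ say, along which the
argument increases by some $\theta\in(\pi,2\pi)$. Let $W_1$ be the segment
$[1,w/w']$, which is the numerical range of a diagonal matrix. Along it the
argument increases by $2\pi-\theta<\pi$. The path followed by the segment
$w'W_1$ is a loop in $W_1W_2$ which winds once around $0\notin W_1W_2$.
\end{proof}

The hole found in \cite{dhks} for a simply connected group occurs in
dimension~$8$. The next corollary answers the question, raised there, about the
least such dimension.

\begin{corollary}
The least $N$ for which a compact, connected, simply connected subgroup of
$U(N)$ has a relative $C$-numerical range that is not simply connected is
$N=4$.
\end{corollary}

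\begin{proof}
For the spin-$\frac32$ representation of $SU(2)$, which is faithful,
$\lambda-\lambda'$ is three times a root. So Proposition~\ref{prop:pure} gives
a hole for $N=4$. For $N\le3$ the only non-trivial groups in question are
$SU(2)$, $SU(3)$ and $SU(2)\oplus1$. The first two have star-shaped ranges. In
the third, any two elements lie on a closed curve $U\e^{t\Omega}$ where
$\Omega$ has eigenvalues $0,\pm\ri$. The proof for $SO(3)$ in
Proposition~\ref{prop:simply} then applies unchanged.
\end{proof}

\section{Conclusions}

For irreducible groups, the shape of the relative $C$-numerical ranges nearly
determines the degree of controllability. Convexity for Hermitian $C$, absence
of traps, and star-shapedness in the presence of spectators each characterise
full controllability, with the single exception $Sp(2)$. Absence of holes in
the presence of spectators characterises pure-state controllability, with the
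exceptions $SO(3)$ and $SO(4)$.

Two questions remain. First, we have not classified reducible groups. Second,
all our positive results hold in particular without a spectator, but some
counterexamples to star-shapedness and simple connectedness use one. By
Proposition~\ref{prop:pure}, this can matter only if $\lambda-\lambda'$ is a
sum of at most two roots. For instance, we do not know whether
$W_{SO(N)}(C,A)$ itself can have a hole.

\appendix
\section{Two Lemmas on Weights}

Here $K\subset U(N)$ is compact, connected, semisimple and irreducible. We use
the tables of roots and minuscule weights in \cite{bour}. The second part of
the first lemma is a version of the classical description of irreducible Lie
algebras containing a matrix of rank one.

\begin{lemma}\label{lem:roots}
Suppose that $\lambda-\lambda'$ is a root, or that the range of some root
vector lies in a single weight space. Then $K=SU(N)$ or $K=Sp(N/2)$.
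\end{lemma}

\begin{proof}
The space $\C^N$ is a tensor product of non-trivial modules of the simple
factors, so either hypothesis forces $K$ to be simple. We show that there is a
root $\alpha$ such that $\alpha-\lambda$ is dominant and non-zero. Under the
first hypothesis take $\alpha=\lambda-\lambda'$.

Under the second, we may assume by Weyl symmetry that the root $\alpha$ in
question is dominant. The range of its root vector contains every weight space
with $\langle\mu,\alpha^\vee\rangle>0$. It also meets the weight space of
$\lambda-\alpha$ if $\langle\lambda,\alpha^\vee\rangle\ge2$. So $\lambda$ is
the only weight which is positive on $\alpha^\vee$, and
$\langle\lambda,\alpha^\vee\rangle=1$. Since $\alpha^\vee$ involves every
simple coroot, $\lambda$ is a fundamental weight $\varpi_i$. As
$\lambda-\alpha_i$ is a weight, $\langle\alpha_i,\alpha^\vee\rangle>0$. Hence
$\alpha-\lambda$ is dominant, and it is non-zero because its value on
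$\alpha^\vee$ is $1$.

The only dominant roots which are not fundamental weights are
$\varpi_1+\varpi_n$ in type $A_n$ and $2\varpi_1$ in type $C_n$. So $\C^N$ is a
standard module of one of these types, or its dual.
\end{proof}

\begin{lemma}\label{lem:para}
If every parallelogram of weights has centre $0$, then $K$ is $SU(N)$,
$Sp(N/2)$ or $SO(N)$.
\end{lemma}

\begin{proof}
Suppose that $K$ is not simple, and write $\C^N=V_1\otimes V_2$ accordingly.
Distinct weights $\mu,\mu'$ of $V_1$ and $\nu,\nu'$ of $V_2$ give a
parallelogram with centre $\frac12(\mu+\mu',\nu+\nu')$. So any two distinct
weights of $V_j$ are opposite. Thus $V_j=\C^2$ and $K=SO(4)$.

Let $K$ be simple. If $\langle\lambda,\alpha^\vee\rangle\ge2$ for a root
$\alpha$, then $\lambda,\lambda-\alpha,\lambda-2\alpha$ form a parallelogram
with $\xi=\eta=\alpha/2$, so $\lambda=\alpha$. In this case $0$ and all roots
of the length of $\lambda$ are weights. Two such roots $\beta,\gamma$ at an
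angle of $120^\circ$ would give the parallelogram
$0,\beta,\gamma,\beta+\gamma$, whose centre is not $0$. So these roots are
pairwise orthogonal or proportional. They are then the short roots of $B_n$,
$n\ge1$, or the long roots of $C_n$, $n\ge2$. The latter is impossible, since
there $\langle\lambda,\beta^\vee\rangle=2$ for a short root $\beta\ne\lambda$.
Hence $K=SO(2n+1)$.

Otherwise $\lambda$ is minuscule. The standard modules of types $A,C,D$, the
module $\Lambda^2\C^4$, the spin module of $B_2$ and the half-spin modules of
$D_4$ give the listed groups, as do their duals. Each remaining minuscule
module has a parallelogram with non-zero centre:
\begin{itemize}
\item For $\Lambda^k\C^n$ with $n\ge5$ and $2\le k\le n-2$, take one index from
$\{1,2\}$, one from $\{3,4\}$, and $k-2$ further fixed indices.
\item For the spin module of $B_n$, $n\ge3$, vary the first two signs of
$\frac12(\pm1,\dots,\pm1)$.
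\item For a half-spin module of $D_n$, $n\ge5$, flip the signs in the pairs of
positions $\{1,2\}$ and $\{3,4\}$ independently.
\item The minuscule modules of $E_6$ and $E_7$ contain a half-spin module of a
Levi subalgebra of type $D_5$. So they contain parallelograms with different
centres.\qedhere
\end{itemize}
\end{proof}

\end{document}
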